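\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Le}{L^{\rm ext}}
\newcommand{\Lp}{L^{\rm prop}}

\title{\textbf{Elementary barriers for the threshold phenomenon in nonlocal diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider bistable and ignition equations with nonlocal diffusion, started from a step whose height exceeds the threshold of the reaction by $\ep$. Alfaro, Ducrot and Kang gave criteria for extinction and for propagation, estimated the critical lengths as $\ep\to0$, and proved that wide steps propagate when a wave with nonzero speed exists. We give short proofs of all these results, based on three explicit barriers and on no large deviation theory. The proofs also remove several hypotheses, and close the logarithmic gap left for kernels with algebraic tails.
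\end{abstract}

\section{Introduction}

This note deals with the equation
\begin{equation}\label{eq}
\partial_t u=J*u-u+f(u),\qquad t>0,\ x\in\R,
\end{equation}
where $J$ is a probability density and $f$ is a bistable or ignition nonlinearity with threshold $\theta\in(0,1)$. For $\ep\in(0,1-\theta]$ and $L>0$, let $u_L^\ep$ be the solution with initial datum
$$
\phi_L^\ep:=(\theta+\ep)\1_{(-L,L)}.
$$
We speak of \emph{extinction} if $u_L^\ep(t,\cdot)\to0$ uniformly as $t\to+\infty$, and of \emph{propagation} if $u_L^\ep(t,\cdot)\to1$ locally uniformly. The question is how the outcome depends on $L$, especially when $\ep$ is small.

\medskip

For local diffusion, narrow steps die out and wide steps propagate \cite{AW,FM}, the transition is sharp \cite{Zl,DM}, and the critical length has order $\ln\frac1\ep$ \cite{ADF}. For \eqref{eq}, threshold properties are studied in \cite{FW,BR,Lim,ZLY,BCFF,Hu}. The quantitative theory is due to Alfaro, Ducrot and Kang \cite{ADK}; see \cite{FZ} for a fractional counterpart. The paper \cite{ADK} has three theorems: an extinction criterion, a propagation criterion, and a condition for wide steps to propagate. From the first two it derives bounds on the critical lengths for several classes of kernels.

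Our purpose is to prove the three theorems and all these bounds in a simpler way. The argument differs from that of \cite{ADK} at three places.

\emph{Extinction.} In \cite{ADF,ADK} the solution of the linear equation is multiplied by a function of time, and one then has to study an integral equation for the time at which the product reaches $\theta$. We \emph{add} $\ep(e^{r^+t}-1)$ to the linear solution instead. The criterion is then read off the super-solution.

\emph{Asymptotics.} In \cite{ADK} the convolution powers of $J$ are estimated through theorems of Cram\'er, H\"oglund, Nagaev and Mikosch--Nagaev. We keep the linear sub-solution of \cite{ADF,ADK}, but use it to compare the critical lengths at two different heights. After this, a union bound and Markov's inequality suffice. For algebraic tails we iterate the comparison with a fixed time step, a device familiar from the fractional Fisher--KPP equation \cite{CR}.

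\emph{Propagation of wide steps.} In \cite{ADK} two waves are glued together with two time-dependent corrections, following Fife and McLeod \cite{FM}. This needs integrability of the tails of the wave, and a first moment of $J$. We use one wave, folded at the origin, slowed down and lowered by a constant. Slowed radial barriers go back, for \eqref{eq}, to Fife and Wang \cite{FW}; their result is recalled in \cite[Theorem B]{Hu} for smooth kernels with a second moment and $f'<1$. The version below has no time-dependent correction and needs no moment.

\medskip

We work under the hypotheses of \cite{ADK}.

\begin{assumption}[Dispersal kernel]\label{ass:J}
The function $J\in L^1(\R)$ is even and nonnegative, with $\int_\R J=1$.
\end{assumption}

We call $J$ \emph{unimodal} if it is also nonincreasing on $(0,+\infty)$. This is assumed only where stated.

\begin{assumption}[Nonlinearity]\label{ass:f}
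The function $f:\R\to\R$ is Lipschitz continuous, vanishes at $0$, $\theta$ and $1$, and is positive on $(\theta,1)$. Either $f<0$ on $(0,\theta)$ and $\int_0^1f>0$ (bistable case), or $f=0$ on $(0,\theta)$ (ignition case). For some $r^->0$ and $\delta\in(\theta,1)$,
\begin{equation}\label{r-}
f(u)\ge r^-(u-\theta),\qquad 0\le u\le\delta.
\end{equation}
\end{assumption}

Setting $r^+:=\sup_{\theta<u\le1}\frac{f(u)}{u-\theta}\in(0,+\infty)$, we also have
\begin{equation}\label{r+}
f(u)\le r^+(u-\theta)_+,\qquad 0\le u\le1.
\end{equation}

Section \ref{s:prelim} contains the linear tools, and Section \ref{s:main} the statements. The two criteria are proved in Sections \ref{s:ext} and \ref{s:nonext}, the asymptotic bounds in Section \ref{s:quant}, and the propagation of wide steps in Section \ref{s:wave}. Results of \cite{ADK} are numbered as in its arXiv version.

\section{Preliminaries}\label{s:prelim}

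The facts in this section are classical, and we include their proofs.

\subsection{Notations and the linear equation}

Write $\D u:=J*u-u$. Only the values of $f$ on $[-1,1]$ will matter, so we always take $f$ globally Lipschitz, with constant $K$. Then \eqref{eq} is a globally well-posed differential equation in the space of bounded Borel functions with the supremum norm.

\begin{lemma}[Maximum principle]\label{lem:mp}
Let $k\ge0$, and let $z$ be bounded on $[0,T]\times\R$, Borel in $x$ and $C^1$ in $t$. If $z(0,\cdot)\le0$, and $\partial_tz-\D z\le kz$ wherever $z>0$, then $z\le0$.
\end{lemma}

\begin{proof}
Let $Z(t):=\sup_{[0,t]\times\R}z_+$. Wherever $z>0$ we have $\partial_tz\le(1+k)Z(t)$. Integrating from the last time at which $z(\cdot,x)\le0$ gives $Z(t)\le(1+k)\int_0^tZ$. By Gronwall's lemma, $Z=0$.
\end{proof}

The choice $k=K$ gives the comparison principle for \eqref{eq}. In particular $0\le u_L^\ep\le1$, and $u_L^\ep$ is nondecreasing in $L$ and in $\ep$.

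Let $Y_1,Y_2,\dots$ be independent with density $J$, let $N_t$ be an independent Poisson variable with mean $t$, and let $X_t:=Y_1+\dots+Y_{N_t}$. The function
$$
p_L(t,x):=\PP(|x+X_t|\ge L)=\big(e^{t\D}\1_{\R\setminus(-L,L)}\big)(x)
$$
solves $\partial_tp_L=\D p_L$. With $R_i(L):=\int_{|x|\ge L}J^{*i}$ and $R:=R_1$, we set
\begin{equation}\label{Q}
Q(t,L):=p_L(t,0)=e^{-t}\sum_{i\ge1}\frac{t^i}{i!}R_i(L).
\end{equation}
For fixed $t$, this quantity is nonincreasing in $L$ and tends to $0$ as $L\to+\infty$. Last, let $\kappa_J:=1$ if $J$ is unimodal, and $\kappa_J:=\frac12$ otherwise.

\begin{lemma}\label{lem:p}
Let Assumption \ref{ass:J} hold and let $L>0$.
\begin{itemize}
\item[(i)] $p_L(t,x)\le Q(t,L-|x|)$ for $|x|<L$.
\item[(ii)] $p_L(t,x)\ge\kappa_JQ(t,L)$ for all $x\in\R$.
\item[(iii)] $p_L(t,\cdot)\to1$ uniformly as $t\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is the triangle inequality.

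For (ii), we may take $x\ge0$ by symmetry. Then $p_L(t,x)\ge\PP(X_t\ge L)=\frac12Q(t,L)$. Now recall Wintner's observation \cite{Wi} that convolution preserves the class of nonnegative even functions that are nonincreasing on $(0,+\infty)$. Indeed, such functions are superpositions of indicators of centered intervals, and the convolution of two such indicators is a centered trapezoid. So, if $J$ is unimodal, each $J^{*i}*\1_{(-L,L)}$ is largest at $x=0$, and the same holds for $1-p_L(t,\cdot)$.

For (iii), let $\chi(x):=e^{L^2-x^2}\ge\1_{(-L,L)}(x)$ and $\widehat J(\xi):=\int_\R J(x)\cos(\xi x)\,dx$. By Fourier inversion,
$$
1-p_L(t,x)\le\EE\chi(x+X_t)\le\frac1{2\pi}\int_\R e^{-t(1-\widehat J(\xi))}|\widehat\chi(\xi)|\,d\xi.
$$
Since $\widehat J(\xi)<1$ for $\xi\ne0$, the last integral tends to $0$ by dominated convergence.
\end{proof}

\subsection{Three estimates on the tails}

\begin{lemma}\label{lem:tails}
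Let Assumption \ref{ass:J} hold and let $t,A,\nu>0$.
\begin{itemize}
\item[(i)] If $R(L)\le AL^{-\nu}$ for all $L>0$, then $Q(t,L)\le C_tL^{-\nu}$ for all $L>0$, with $C_t:=A\,\EE N_t^{1+\nu}<+\infty$.
\item[(ii)] If $R(L)\sim AL^{-\nu}$ as $L\to+\infty$, then $\liminf_{L\to+\infty}L^\nu Q(t,L)\ge At$.
\item[(iii)] If $h:[0,+\infty)\to[0,+\infty)$ is nondecreasing and subadditive, $h(0)=0$, and $M:=\EE e^{h(|Y_1|)}<+\infty$, then $Q(t,L)\le e^{(M-1)t-h(L)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{Q} and the union bound $R_i(L)\le iR(L/i)$.

For (ii), fix $i\ge1$ and $\kappa\in(0,1)$. The $i$ events
$$
\Big\{|Y_j|\ge(1+\kappa)L,\ \sum_{l\le i,\ l\ne j}|Y_l|\le\kappa L\Big\},\qquad 1\le j\le i,
$$
are disjoint and imply $|Y_1+\dots+Y_i|\ge L$. Each has probability equivalent to $A(1+\kappa)^{-\nu}L^{-\nu}$. Letting $\kappa\to0$ gives $\liminf L^\nu R_i(L)\ge iA$, and we apply Fatou's lemma in \eqref{Q}.

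Item (iii) is Markov's inequality together with the usual bound for submultiplicative moments (compare \cite[Section 25]{Sa}): $\EE e^{h(|X_t|)}\le\EE M^{N_t}=e^{(M-1)t}$.
\end{proof}

\section{Main results}\label{s:main}

The critical lengths are
$$
\Le_\ep:=\sup\{L>0:\ u_L^\ep\text{ goes extinct}\},\qquad
\Lp_\ep:=\inf\{L>0:\ u_L^\ep\text{ propagates}\},
$$
with $\sup\emptyset=0$ and $\inf\emptyset=+\infty$. By comparison, $\Le_\ep\le\Lp_\ep$, every $L>\Lp_\ep$ leads to propagation, and $\Lp_\ep$ is nonincreasing in $\ep$.

\subsection{Extinction results}

For unimodal $J$, the following is \cite[Theorem 3.1]{ADK}, in view of \eqref{Q}.

\begin{theorem}[Extinction]\label{th:ext}
Let Assumptions \ref{ass:J} and \ref{ass:f} hold. If $\ep\in(0,1-\theta]$ and $T,L>0$ satisfy
\begin{equation}\label{crit-ext}
\kappa_J\,\theta\,e^{-r^+T}Q(T,L)\ge\ep,
\end{equation}
then $u_L^\ep$ goes extinct.
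\end{theorem}

\begin{corollary}[Lower bounds on the critical length]\label{cor:ext}
Let Assumptions \ref{ass:J} and \ref{ass:f} hold.
\begin{itemize}
\item[(i)] There is $C^-=C^-(r^+,J)>0$ such that $\liminf_{\ep\to0^+}\Le_\ep/\ln\frac1\ep\ge C^-$.
\item[(ii)] With the convention $R(+\infty)=0$, one has $R(\Le_\ep)\le2\theta^{-1}e^{1+r^+}\ep$.
\item[(iii)] If $J$ is unimodal and $R(L)\sim AL^{-\nu}$ with $A,\nu>0$, then
$$
\liminf_{\ep\to0^+}\ep^{1/\nu}\Le_\ep\ge\Big(\frac{\theta A}{e\,r^+}\Big)^{1/\nu}.
$$
\end{itemize}
\end{corollary}

\subsection{Propagation results}

As in \cite{ADK}, the upper bounds suppose that wide steps propagate. We return to this hypothesis in subsection \ref{ss:wide}.

\begin{assumption}[Wide steps propagate]\label{ass:prop}
One has $\Lp_\ep<+\infty$ for every $\ep\in(0,1-\theta]$.
\end{assumption}

The next statement is \cite[Theorem 3.6]{ADK}.

\begin{theorem}[Propagation]\label{th:prop}
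Let Assumptions \ref{ass:J}, \ref{ass:f} and \ref{ass:prop} hold. Given $\alpha\in(0,\delta-\theta)$ and $m\in(0,1)$, there is $\ep_0>0$ such that $\Lp_\ep\le L$ whenever $0<\ep<\ep_0$ and $L>0$ satisfy
\begin{equation}\label{crit-prop}
Q\big(T_\ep,(1-m)L\big)\le\frac{\ep}{2(\theta+\ep)},\qquad T_\ep:=\frac1{r^-}\ln\frac{2\alpha}\ep.
\end{equation}
\end{theorem}

\begin{corollary}[Upper bounds on the critical length]\label{cor:prop}
Let Assumptions \ref{ass:J}, \ref{ass:f} and \ref{ass:prop} hold.
\begin{itemize}
\item[(i)] If $\int_\R e^{\lambda_0x}J(x)\,dx<+\infty$ for some $\lambda_0>0$, there is $C^+=C^+(r^-,J)$ such that $\limsup_{\ep\to0^+}\Lp_\ep/\ln\frac1\ep\le C^+$.
\item[(ii)] Let $H:[b_0,+\infty)\to(0,+\infty)$, with $b_0>0$, be continuous, increasing and unbounded, and let $H(x)/x$ decrease to $0$. If $-\ln R(L)\sim H(L)$ as $L\to+\infty$, then
$$
\limsup_{\ep\to0^+}\frac{H(\Lp_\ep)}{\ln\frac1\ep}\le1.
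$$
\item[(iii)] If $R(L)=O(L^{-\nu})$ for some $\nu>0$, then $\Lp_\ep=O(\ep^{-1/\nu})$ as $\ep\to0^+$.
\end{itemize}
\end{corollary}

\subsection{Summary and comparison with the known bounds}

Under Assumptions \ref{ass:J}, \ref{ass:f} and \ref{ass:prop}, the two corollaries give the following table. Here $L_\ep$ stands for either $\Le_\ep$ or $\Lp_\ep$, and $\asymp$ means that the ratio stays between two positive constants. In the left column $c,\lambda,\nu>0$ and $\rho\in\R$. The lower bounds do not need Assumption \ref{ass:prop}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|l|l|l|}
\hline
Tails of $J$ & As $\ep\to0^+$ & Corollaries of \cite{ADK}\\
\hline
exponentially bounded & $L_\ep\asymp\ln\frac1\ep$ & 3.3, 3.8\\
$R(L)\asymp L^{-\nu}$ & $L_\ep\asymp\ep^{-1/\nu}$ & 3.2, 3.4(i), 3.7, 3.9(i)\\
$R(L)=L^{-\nu}S(L)$, $S$ slowly varying & $\ln L_\ep\sim\frac1\nu\ln\frac1\ep$ & 3.4(ii), 3.9(ii)\\
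$R(L)\sim cL^\rho e^{-\lambda\ln^\gamma L}$, $\gamma>1$ & $\ln L_\ep\sim(\frac1\lambda\ln\frac1\ep)^{1/\gamma}$ & 3.4(iii), 3.9(iii)\\
$R(L)\sim cL^\rho e^{-\lambda L^\nu}$, $\nu<1$ & $L_\ep\sim(\frac1\lambda\ln\frac1\ep)^{1/\nu}$ & 3.4(iv), 3.9(iv)\\
\hline
\end{tabular}
\end{center}

The first line combines items (i) of the two corollaries. They also show that $\Le_\ep\to+\infty$ for every kernel. The second line combines Corollary \ref{cor:ext}(ii) and Corollary \ref{cor:prop}(iii). In the last three lines $-\ln R\sim H$, where $H(L)$ is $\nu\ln L$, $\lambda\ln^\gamma L$ and $\lambda L^\nu$ respectively; for the first of these, recall that $\ln S(L)=o(\ln L)$. Items (ii) of the two corollaries then give $H(L_\ep)\sim\ln\frac1\ep$.

In \cite[Corollaries 3.2 and 3.7]{ADK} the hypothesis is written as $1-\widehat J(\xi)\sim a|\xi|^\beta$ for $\xi\to0$, with $a>0$ and $0<\beta<2$. By Pitman's Tauberian theorem \cite[Theorem 5]{Pi}, this implies
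$$
R(L)\sim aC(\beta)L^{-\beta},\qquad C(\beta)=\tfrac2\pi\Gamma(\beta)\sin\tfrac{\pi\beta}2.
$$
We use that theorem only to translate the hypothesis. The second line of the table then applies, and Corollary \ref{cor:ext}(iii) gives the same constant as \cite[Corollary 3.2]{ADK}.

The bounds of \cite{ADK} that correspond to the last three lines involve a strictly perturbed parameter or an unspecified constant, and so follow from the above equivalents. For Weibull tails with $\nu\ge\frac23$, where the upper bound in \cite{ADK} has an exponent larger than $\frac1{2(1-\nu)}$, note that $\frac1\nu\le\frac1{2(1-\nu)}$.

Thus all the asymptotic bounds of \cite{ADK} are recovered, without the conditions $r^-<1$ and $\int x^2J=1$ imposed there in some cases. Two of them are improved. For algebraic tails, the upper bound $(\frac1\ep\ln\frac1\ep)^{1/\nu}$ loses its logarithm. For Weibull tails, we obtain an equivalent for every $\nu\in(0,1)$.

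\subsection{A sufficient condition for Assumption \ref{ass:prop}}\label{ss:wide}

A monotone traveling wave is a speed $c$ and a nondecreasing profile $U$ such that, in the sense of distributions,
\begin{equation}\label{TW}
cU'=\D U+f(U)\ \text{ on }\R,\qquad U(-\infty)=0,\quad U(+\infty)=1.
\end{equation}

\begin{theorem}[Propagation threshold]\label{th:wave}
Let Assumption \ref{ass:J} hold. Let $f\in C^1(\R)$ vanish at $0$, $\theta$ and $1$, be negative on $(0,\theta)$ and positive on $(\theta,1)$, and satisfy $f'(0)<0$, $f'(1)<0$ and $\int_0^1f>0$. If \eqref{TW} has a monotone solution with $c\ne0$, then Assumption \ref{ass:prop} holds.
\end{theorem}

This contains \cite[Theorem 3.11]{ADK}, which also requires $J\in C^1$, $J'\in L^1$ and $\int|x|J<+\infty$. It is asked in \cite{ADK} whether wide steps propagate when the first moment is infinite. Theorem \ref{th:wave} says that they do as soon as there is a wave with nonzero speed. On the existence of waves, see \cite{BFRW,Ya,BC}.

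\section{Extinction criterion}\label{s:ext}

In this section and the next one, $u:=u_L^\ep$.

\begin{proposition}[Upper barrier]\label{prop:upper}
Under Assumptions \ref{ass:J} and \ref{ass:f},
$$
u(t,x)\le\overline u(t,x):=\theta+\ep e^{r^+t}-(\theta+\ep)p_L(t,x),\qquad t\ge0,\ x\in\R.
$$
\end{proposition}

\begin{proof}
The function $z:=u-\overline u$ vanishes at $t=0$, and $u-\theta\le z+\ep e^{r^+t}$. Wherever $z>0$, \eqref{r+} therefore gives
$$
\partial_tz-\D z=f(u)-r^+\ep e^{r^+t}\le r^+z.
$$
Lemma \ref{lem:mp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ext}]
By Proposition \ref{prop:upper}, Lemma \ref{lem:p}(ii) and \eqref{crit-ext},
$$
u(T,\cdot)\le\theta+\ep e^{r^+T}-\theta\kappa_JQ(T,L)\le\theta.
$$
By comparison, $u\le\theta$ for all $t\ge T$, so that $f(u)\le0$ at these times. For $t\le T$ we have $f(u)\le Ku$. Lemma \ref{lem:mp}, applied on $[0,T]$ and then after time $T$, yields
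$$
u(t,x)\le e^{K\min(t,T)}\big(1-p_L(t,x)\big).
$$
The right-hand side tends to $0$ uniformly, by Lemma \ref{lem:p}(iii).
\end{proof}

\section{Non-extinction criterion}\label{s:nonext}

The lower barrier comes from \cite{ADF,ADK} when $y-\theta$ is an exponential. The form below uses only that $f$ is Lipschitz with $f(0)=f(1)=0$, and it will serve again in Section \ref{s:wave}.

\begin{lemma}[Lower barrier]\label{lem:lower}
Let $k\ge0$, and let $y\in C^1([0,T])$ satisfy $y(0)\le\theta+\ep$ and
\begin{equation}\label{y}
y'(t)\le f(v)+k\big(y(t)-v\big)\qquad\text{for }0\le t\le T,\ 0\le v\le y(t).
\end{equation}
Then $u(T,x)\ge y(T)-(\theta+\ep)e^{kT}Q(T,L-|x|)$ for $|x|<L$.
\end{lemma}

\begin{proof}
Let $w:=(\theta+\ep)e^{kt}p_L$ and $z:=y-w-u$, so that $z(0,\cdot)\le0$. Wherever $z>0$ we have $0\le u\le y$. There, \eqref{y} with $v=u$ gives
$$
\partial_tz-\D z=y'-kw-f(u)\le kz.
$$
Hence $z\le0$ by Lemma \ref{lem:mp}, and we conclude with Lemma \ref{lem:p}(i).
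\end{proof}

\begin{proposition}[From one height to another]\label{prop:step}
Let Assumptions \ref{ass:J} and \ref{ass:f} hold. Let $0<\ep<\alpha<\delta-\theta$, and set
$$
\bar\alpha:=\min(\alpha,\delta-\theta-\alpha),\qquad T:=\frac1{r^-}\ln\frac{2\alpha}\ep.
$$
If $d>0$ satisfies $Q(T,d)\le\frac\ep{2(\theta+\ep)}$, in particular if $Q(T,d)\le\frac\ep2$, then
$$
\Lp_\ep\le\Lp_{\bar\alpha}+d.
$$
\end{proposition}

\begin{proof}
Take $y(t):=\theta+(\alpha+\bar\alpha)e^{r^-(t-T)}$. Then $y(0)\le\theta+\ep$, and $y\le\delta$ on $[0,T]$. Since $y'=r^-(y-\theta)$, condition \eqref{y} with $k=r^-$ follows from \eqref{r-}. Let $L>\Lp_{\bar\alpha}+d$. For $|x|<L-d$, Lemma \ref{lem:lower} gives
$$
u(T,x)\ge\theta+\alpha+\bar\alpha-(\theta+\ep)\frac{2\alpha}\ep Q(T,d)\ge\theta+\bar\alpha.
$$
Thus $u(T,\cdot)\ge\phi_{L-d}^{\bar\alpha}$, and $u$ propagates by comparison.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prop}]
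Fix $\ell>0$ with $m\ell\ge\Lp_{\bar\alpha}$. By Lemma \ref{lem:p}(iii), there is $\ep_0\in(0,\alpha)$ such that $Q(T_\ep,(1-m)\ell)>\frac12$ for all $\ep<\ep_0$. For such $\ep$, condition \eqref{crit-prop} forces $L>\ell$. Proposition \ref{prop:step} with $d=(1-m)L$ then gives $\Lp_\ep\le m\ell+(1-m)L\le L$.
\end{proof}

\section{Quantitative estimates of the critical lengths}\label{s:quant}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
As in \cite{ADK}, for (i) and (ii) we keep a single term of the series \eqref{Q}.

(i) Choose $b>0$ with $\omega:=\PP(Y_1\ge b)>0$. For every integer $n\ge1$,
$$
Q(n,nb)\ge e^{-n}\frac{n^n}{n!}\,\omega^n\ge(\omega/e)^n.
$$
By Theorem \ref{th:ext} with $T=n$, we have $\Le_\ep\ge nb$ as soon as $\frac\theta2(\omega e^{-1-r^+})^n\ge\ep$. The largest such $n$ gives the claim, with $C^-=b/(1+r^+-\ln\omega)$.

(ii) We have $Q(1,L)\ge e^{-1}R(L)$. If $L>\Le_\ep$, then \eqref{crit-ext} fails for $T=1$, so that $R(L)<2\theta^{-1}e^{1+r^+}\ep$. Let $L$ decrease to $\Le_\ep$ and use the continuity of $R$.

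(iii) Fix $\kappa\in(0,1)$, and take $T=1/r^+$ and $L=\big(\kappa\theta A/(e\,r^+\ep)\big)^{1/\nu}$. By Lemma \ref{lem:tails}(ii), condition \eqref{crit-ext} holds for small $\ep$. Then let $\kappa\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prop}]
Set $\alpha_0:=\frac12(\delta-\theta)$, so that $\bar\alpha=\alpha$ in Proposition \ref{prop:step} whenever $\alpha\le\alpha_0$.

Let $h$ and $M$ be as in Lemma \ref{lem:tails}(iii), with $h$ continuous and unbounded. For $\ep<\alpha_0$, take $T=\frac1{r^-}\ln\frac{2\alpha_0}\ep$ and choose $d$ such that $h(d)=\ln\frac2\ep+(M-1)T$. Then $Q(T,d)\le\frac\ep2$. Proposition \ref{prop:step} and subadditivity give $h(\Lp_\ep)\le h(\Lp_{\alpha_0})+h(d)$, whence
\begin{equation}\label{h-bound}
\limsup_{\ep\to0^+}\frac{h(\Lp_\ep)}{\ln\frac1\ep}\le1+\frac{M-1}{r^-}.
\end{equation}

(i) Apply \eqref{h-bound} to $h(x)=\lambda_0x$. Here $M$ is finite because $J$ is even.

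(ii) Fix $\kappa\in(0,1)$. For $b\ge b_0$, define
$$
h_b(x):=\kappa H(b)\frac xb\ \text{ for }0\le x\le b,\qquad h_b(x):=\kappa H(x)\ \text{ for }x\ge b.
$$
The function $h_b$ is increasing, and it is subadditive because $h_b(x)/x$ is nonincreasing. Since $-\ln R\sim H$, we have $\PP(h_b(|Y_1|)\ge s)=e^{-(1+o(1))s/\kappa}$ as $s\to+\infty$. Hence $M_b:=\EE e^{h_b(|Y_1|)}$ is finite. As $b\to+\infty$, $h_b$ decreases pointwise to $0$, so $M_b\to1$ by dominated convergence. By Corollary \ref{cor:ext}(i), $\Lp_\ep\to+\infty$, so that $h_b(\Lp_\ep)=\kappa H(\Lp_\ep)$ for small $\ep$. Apply \eqref{h-bound} to $h_b$, then let $b\to+\infty$ and $\kappa\to1$.

(iii) As $R\le1$, there is $A$ such that $R(L)\le AL^{-\nu}$ for all $L>0$. For $\ep\le\alpha_0/2$, apply Proposition \ref{prop:step} with $\alpha=2\ep$. The time $T=(\ln4)/r^-$ does not depend on $\ep$, and Lemma \ref{lem:tails}(i) gives
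$$
\Lp_\ep\le\Lp_{2\ep}+(2C_T/\ep)^{1/\nu}.
$$
We repeat this with $2\ep,4\ep,\dots$ until the height exceeds $\alpha_0/2$. Summing a geometric series,
\[
\Lp_\ep\le\Lp_{\alpha_0/2}+\frac{(2C_T)^{1/\nu}}{1-2^{-1/\nu}}\,\ep^{-1/\nu}.\qedhere
\]
\end{proof}

\section{Propagation threshold}\label{s:wave}

Throughout this section the hypotheses of Theorem \ref{th:wave} are in force; \eqref{r-} is not used. We begin with two standard facts. The first one says that the center of a wide step follows the equation $y'=f(y)$.

\begin{lemma}\label{lem:lift}
Given $\ep\in(0,1-\theta]$, $b<1$ and $\ell>0$, there are $T,L>0$ such that $u_L^\ep(T,\cdot)\ge b$ on $(-\ell,\ell)$.
\end{lemma}

\begin{proof}
The solution of $y'=f(y)$, $y(0)=\theta+\ep$, tends to $1$ and satisfies \eqref{y} with $k=K$. Fix $T>0$ with $y(T)>b$. For $|x|<\ell<L$, Lemma \ref{lem:lower} gives $u_L^\ep(T,x)\ge y(T)-e^{KT}Q(T,L-\ell)$. This exceeds $b$ when $L$ is large.
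\end{proof}

The second one is known \cite{BFRW}; we check that it needs no further hypothesis on $J$.

\begin{lemma}\label{lem:U}
One has $U\in C^2(\R)$, $c>0$, and $U'>0$ wherever $U>0$.
\end{lemma}

\begin{proof}
Since $c\ne0$, \eqref{TW} shows that $U'$ is bounded, then continuous, then $C^1$. Let $Z_1,Z_2$ have density $U'$, with $Z_1,Z_2,Y_1$ independent. By symmetry,
$$
\int_\R(J*U)\,U'=\PP(Z_1+Y_1\le Z_2)=\frac12=\int_\R UU'.
$$
Multiplying \eqref{TW} by $U'$ thus gives $c\int_\R(U')^2=\int_0^1f>0$, so $c>0$. Differentiating \eqref{TW} gives $cU''\ge-(1+K)U'$, so $e^{(1+K)z/c}U'(z)$ is nondecreasing. If $U(z)>0$, then $U'$ is positive at some point to the left of $z$, and hence at $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wave}]
\emph{Step 1: slowing down and lowering the wave.} Choose $\mu>0$ and $\sigma\in(0,\frac{1-\theta}2)$ such that $f'\le-\mu$ on $[-\sigma,\sigma]\cup[1-2\sigma,1]$. By Lemma \ref{lem:U}, there is $\vartheta>0$ such that $U'\ge\vartheta$ on the compact set $\{\sigma\le U\le1-\sigma\}$. Fix $q\in(0,\sigma]$ with $(K+\mu)q\le\frac c2\vartheta$. Then
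\begin{equation}\label{slack}
f(U)-f(U-q)-\frac c2U'\le-\mu q\quad\text{on }\R.
\end{equation}
Indeed, on that compact set the left-hand side is at most $Kq-\frac c2\vartheta$. Elsewhere $f'\le-\mu$ on $[U-q,U]$, and $U'\ge0$.

\emph{Step 2: folding it.} By dominated convergence, we can fix $s$ so large that
$$
\int_0^{+\infty}J(y)\big(1-U(s-y)\big)\,dy\le\mu q.
$$
We claim that
$$
\underline u(t,x):=U\Big(s+\frac c2t-|x|\Big)-q
$$
is a sub-solution of \eqref{eq} for $t\ge0$. By symmetry, let $x\ge0$, and write $z:=s+\frac c2t-x$. As $J$ is even,
$$
(\D U)(z)-\D\underline u(t,x)=\int_\R J(y)\Big[U(z+y)-U\Big(s+\frac c2t-|x-y|\Big)\Big]dy.
$$
The bracket vanishes for $y\le x$. For $y>x$ we have $|x-y|\le y$, so the bracket is at most $1-U(s-y)$. The integral is therefore at most $\mu q$. Using \eqref{TW} and \eqref{slack}, with $U$ and $U'$ evaluated at $z$, we get
$$
\partial_t\underline u-\D\underline u-f(\underline u)\le f(U)-f(U-q)-\frac c2U'+\mu q\le0.
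$$

\emph{Step 3: conclusion.} Let $\ep\in(0,1-\theta]$. Choose $\ell>0$ with $U(s-\ell)\le q$, so that $\underline u(0,\cdot)\le(1-q)\1_{(-\ell,\ell)}$. By Lemma \ref{lem:lift}, there are $T$ and $L$ such that $u:=u_L^\ep$ satisfies $u(T,\cdot)\ge\underline u(0,\cdot)$. Hence $u(T+t,\cdot)\ge\underline u(t,\cdot)$ for all $t\ge0$, and $\underline u(t,\cdot)\to1-q$ locally uniformly.

Set $\ep':=1-2\sigma-\theta>0$, so that $\theta+\ep'<1-q$. We have just seen that, for every $L'>0$, one has $u(t,\cdot)\ge\phi_{L'}^{\ep'}$ for all large $t$. Given $b<1$ and $\ell'>0$, let $T'$ and $L'$ be provided by Lemma \ref{lem:lift} for $(\ep',b,\ell')$. By comparison, $u(t+T',\cdot)\ge b$ on $(-\ell',\ell')$ for all large $t$. Since $u\le1$, this proves that $u$ propagates.
\end{proof}

\end{document}
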